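\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage[colorlinks, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist{topsep=0.3em, noitemsep}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wh}{\widehat}

\begin{document}

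\title{A short proof of the Markovian projection theorem for functionals of It\^o semimartingales with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larsson and Long showed that the fixed-time laws of a continuous updating functional of an It\^o semimartingale with jumps can be reproduced by a semimartingale whose differential characteristics depend only on time and on the current value of the functional. Their only assumption is that the original characteristics are integrable. We give a short, self-contained proof of this theorem in full generality. We glue copies of the original process along a time grid and treat the three characteristics together through the L\'evy exponent. Tightness and the identification of the limit then follow from one inequality each.
\end{abstract}

\section{Introduction}\label{sec:1}
Let $Y$ be an It\^o semimartingale with differential characteristics $(b,c,\kappa)$, and let $Z$ be a functional of $Y$ that can be updated from its present value and the future increments of $Y$. For instance, $Z$ may be $Y$ together with its running maximum. A \emph{Markovian projection} is a semimartingale $\wh Y$ whose functional $\wh Z$ has the same law as $Z$ at each fixed time, and whose differential characteristics at time $t$ are obtained by putting $z=\wh Z_t$ in
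\begin{equation*}
	\E[b_t \mid Z_t=z],\qquad \E[c_t \mid Z_t=z],\qquad \E[\kappa_t(d\xi) \mid Z_t=z].
\end{equation*}
These coefficients are merely measurable and may be degenerate, so the existence of $\wh Y$ does not follow from the usual theory of stochastic differential equations.

The subject goes back to Krylov~\cite{Kry} and Gy\"ongy~\cite{Gyo}, who worked with continuous processes having bounded, uniformly elliptic coefficients. Brunick and Shreve~\cite{BS} replaced these hypotheses by integrability and introduced updating functions to describe the admissible functionals. Processes with jumps were treated by Bentata and Cont~\cite{BC} through well-posed martingale problems, by K\"opfer and R\"uschendorf~\cite{KR} through pseudo-differential operators, and by Larsson and Long~\cite{LL1} through the superposition principle of R\"ockner, Xie and Zhang~\cite{RXZ}. Each of these works imposes conditions on the projected coefficients.

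The general theorem, with jumps, updating functions and only an integrability assumption, is due to Larsson and Long~\cite{LL2}. Theirs is the only proof at this level of generality that we know of. It builds a canonical space that carries $Y$ and its characteristics, the third one as a measure-valued path. It then transfers the theory of concatenated measures and the approximation results of \cite[Sections~4--7]{BS} to that space, proves that the characteristics of the approximating processes converge, and applies a limit theorem for semimartingales.

In this paper we prove the same theorem without that machinery, and without using any result of \cite{BS,LL1,LL2}. Three changes make this possible.
\begin{enumerate}[label=(\roman*)]
	\item We resample the whole sample point $\omega$ at each grid time, rather than concatenating laws of paths. This gives a Markov chain of copies of $\omega$, each with the original law. The characteristics travel with $\omega$, so they need no path space.

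	\item We do not prove that the characteristics converge. We only bound the expected error in the martingale property. A single conditioning does this, and the bound is an $L^1$ modulus of continuity of one fixed process on the original space.

	\item We use the test functions $e^{iu\cdot y}$. The triplet is then replaced by a scalar process, the L\'evy exponent, and jumps need no separate treatment.
\end{enumerate}

The underlying approximation scheme is that of Brunick and Shreve. From \cite{BS} we take the ideas of forgetting everything but $Z$ at grid times, of shifting the grid at random, and of using the fixed marginals to approximate measurable coefficients by continuous ones. Making a process Markov at finitely many times also appears in \cite{ABG,BJ}. Approximating an integrable process by sampling it on a shifted grid is an old device, found in Doob~\cite[Chapter~IX]{Doob}. Our contribution is the shorter route from this scheme to the theorem.

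Section~\ref{sec:2} states the theorem and the two textbook criteria that we use. Section~\ref{sec:3} contains the gluing construction and the two inequalities, and Section~\ref{sec:4} passes to the limit. Our conventions are as follows.
\begin{itemize}
	\item $\R_+=[0,\infty)$, and $\mathbb{S}^d_+$ is the cone of positive semi-definite symmetric $d\times d$ matrices.

	\item For a Polish space $\cE$, $D^{\cE}$ is the space of c\`adl\`ag paths $\R_+\to\cE$ with the $J_1$ topology, and $D^d_0$ is the space of $\R^d$-valued c\`adl\`ag paths starting at $0$. Recall that $x_n\to x$ in $D^{\cE}$ implies $x_n(t)\to x(t)$ at every continuity point $t$ of $x$.

	\item Basic measure-theoretic probability (regular conditional distributions and the theorems of Ionescu-Tulcea, Prokhorov and L\'evy) is used as in \cite{Kal}.
\end{itemize}

\section{Main Results}\label{sec:2}

\subsection{Updating function}
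Throughout, $\cE$ is a Polish space.

\begin{definition}[\cite{BS,LL2}]\label{def:upd}
	A map $\Phi:\cE\times D^d_0\to D^{\cE}$ is an \emph{updating function} if, for all $e\in\cE$, $x,x'\in D^d_0$ and $t\ge0$,
	\begin{enumerate}[label=(\roman*)]
		\item $\Phi(e,x)(0)=e$;
		\item if $x=x'$ on $[0,t]$, then $\Phi(e,x)=\Phi(e,x')$ on $[0,t]$;
		\item $\Phi(e,x)(t+\cdot)=\Phi\bigl(\Phi(e,x)(t),\,x(t+\cdot)-x(t)\bigr)$.
	\end{enumerate}
\end{definition}

By (ii), if $\Phi$ is continuous, $Z_0$ is $\cF_0$-measurable and $Y$ is adapted, then $\Phi(Z_0,Y)$ is adapted.

\subsection{Semimartingale characteristics}
Fix a truncation function $h:\R^d\to\R^d$, that is, a bounded measurable function equal to the identity near $0$. Let $\LL$ be the set of \emph{L\'evy triplets} $\ell=(b,c,\kappa)$, where $b\in\R^d$, $c\in\mathbb{S}^d_+$, and $\kappa$ is a Borel measure on $\R^d$ with $\kappa(\{0\})=0$ and
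\begin{equation*}
	\|\ell\|\coloneqq |b|+|c|+\int_{\R^d}1\wedge|\xi|^2\,\kappa(d\xi)<\infty.
\end{equation*}
Give $\LL$ the $\sigma$-algebra generated by $b$, $c$ and $\kappa(A)$, $A\in\cB(\R^d)$. It is a standard Borel space, because $\kappa\mapsto(1\wedge|\xi|^2)\,\kappa(d\xi)$ identifies the L\'evy measures with the finite measures on $\R^d\setminus\{0\}$. A measurable $\LL$-valued map is the same thing as a pair of measurable maps together with a L\'evy transition kernel.

The \emph{L\'evy exponent} of $\ell$ is
\begin{equation*}
	\Psi(\ell,u)\coloneqq iu\cdot b-\tfrac12u\cdot cu+\int_{\R^d}\bigl(e^{iu\cdot\xi}-1-iu\cdot h(\xi)\bigr)\,\kappa(d\xi),\qquad u\in\R^d.
\end{equation*}
It is continuous in $u$ and vanishes at $u=0$. By Taylor's formula there is a constant $\gamma$, depending only on $h$ and $d$, such that
\begin{equation}\label{eq:psi_bound}
	|\Psi(\ell,u)|\le\gamma(1+|u|^2)\|\ell\|.
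\end{equation}

Let $\ell_t=(b_t,c_t,\kappa_t)$ be a predictable $\LL$-valued process. A semimartingale $Y$ is an \emph{It\^o semimartingale with differential characteristics $\ell$} if its characteristics associated with $h$ are $\int_0^\cdot b_s\,ds$, $\int_0^\cdot c_s\,ds$ and $\kappa_s(d\xi)\,ds$. We use this notion only through the following classical description.

\begin{proposition}[{\cite[Theorem~II.2.42]{JS}}]\label{prop:char}
	On a probability space with a right-continuous filtration, let $Y$ be a c\`adl\`ag adapted $\R^d$-valued process, and let $\ell$ be a predictable $\LL$-valued process with $\int_0^t\|\ell_s\|\,ds<\infty$ for all $t$. Then $Y$ is an It\^o semimartingale with differential characteristics $\ell$ if and only if
	\begin{equation}\label{eq:M}
		M_t\coloneqq e^{iu\cdot Y_t}-\int_0^te^{iu\cdot Y_s}\,\Psi(\ell_s,u)\,ds
	\end{equation}
	is a local martingale for every $u\in\R^d$.
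\end{proposition}

We also need Aldous's tightness criterion, in its sequential form.

\begin{proposition}[{\cite{Ald}, \cite[Theorem~VI.4.5]{JS}}]\label{prop:aldous}
	Consider a family of c\`adl\`ag $\R^d$-valued processes $X$, each adapted to its own right-continuous filtration. Their laws form a tight family on $D^{\R^d}$ if, for every $T>0$,
	\begin{enumerate}[label=(\alph*)]
		\item the random variables $\sup_{t\le T}|X_t|$ form a tight family;
		\item $X^n_{\tau_n}-X^n_{\sigma_n}\to0$ in probability whenever the $X^n$ belong to the family and $\sigma_n\le\tau_n\le T$ are stopping times with $\tau_n-\sigma_n\le\delta_n$ for constants $\delta_n\to0$.
	\end{enumerate}
\end{proposition}

\subsection{Statement of the main result}
The following is the main theorem of \cite{LL2}.

\begin{theorem}[Larsson and Long]\label{thm:mp}
	Let $(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ be a probability space with a right-continuous filtration. Let $Z_0$ be an $\cF_0$-measurable $\cE$-valued random variable, and let $Y$ be an $\R^d$-valued It\^o semimartingale with $Y_0=0$ whose differential characteristics $\ell=(b,c,\kappa)$ satisfy
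	\begin{equation}\label{eq:asm}
		\E\biggl[\int_0^t\Bigl(|b_s|+|c_s|+\int_{\R^d}1\wedge|\xi|^2\,\kappa_s(d\xi)\Bigr)ds\biggr]<\infty,\qquad t>0.
	\end{equation}
	Put $Z=\Phi(Z_0,Y)$, where $\Phi$ is a continuous updating function. Then there is a measurable map $\wh\ell=(\wh b,\wh c,\wh\kappa):\R_+\times\cE\to\LL$ such that, for Lebesgue-a.e.\ $t\ge0$,
	\begin{equation}\label{eq:cond_exp}
		\begin{gathered}
			\wh b(t,Z_t)=\E[b_t\mid Z_t],\qquad \wh c(t,Z_t)=\E[c_t\mid Z_t],\\
			\int_A1\wedge|\xi|^2\,\wh\kappa(t,Z_t,d\xi)=\E\biggl[\int_A1\wedge|\xi|^2\,\kappa_t(d\xi)\biggm|Z_t\biggr],\qquad A\in\cB(\R^d).
		\end{gathered}
	\end{equation}
	Moreover, some probability space $(\wh\Omega,\wh\cF,(\wh\cF_t)_{t\ge0},\wh\PP)$ with a right-continuous filtration carries an $\wh\cF_0$-measurable $\cE$-valued random variable $\wh Z_0$ and a c\`adl\`ag $\R^d$-valued process $\wh Y$ with $\wh Y_0=0$ such that, with $\wh Z=\Phi(\wh Z_0,\wh Y)$,
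	\begin{enumerate}[label=(\roman*)]
		\item $\wh Y$ is an It\^o semimartingale whose characteristics associated with $h$ are
		\begin{equation*}
			\int_0^\cdot\wh b(s,\wh Z_s)\,ds,\qquad\int_0^\cdot\wh c(s,\wh Z_s)\,ds,\qquad\wh\kappa(s,\wh Z_s,d\xi)\,ds;
		\end{equation*}
		\item $\wh Z_t$ and $Z_t$ have the same law for every $t\ge0$.
	\end{enumerate}
\end{theorem}

\section{Preliminary Results}\label{sec:3}
We work under the hypotheses of Theorem~\ref{thm:mp}. After deleting a null set, $\int_0^t\|\ell_s\|\,ds$ is finite for all $t$ and $\omega$. Write $\psi_t\coloneqq\Psi(\ell_t,u)$. Here and below, the dependence on $u$ is suppressed. By \eqref{eq:psi_bound} and \eqref{eq:asm}, $\sup_{t\le T}|M_t|$ is integrable, so the local martingales \eqref{eq:M} are martingales.

From now on we use only the following facts: $Z_0$ is $\cF_0$-measurable; $Y$ is c\`adl\`ag and adapted; $\ell$ is jointly measurable, locally integrable along every path, and satisfies \eqref{eq:asm}; and $M$ is a martingale for every $u$.

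\subsection{The conditional kernel}

\begin{lemma}\label{lem:borel}
	We may assume that $(\Omega,\cF)$ is a standard Borel space.
\end{lemma}

\begin{proof}
	Every set in a product $\sigma$-algebra lies in a $\sigma$-algebra generated by countably many rectangles. As $\LL$ is countably generated, $\ell$ is therefore $\cB(\R_+)\otimes\sigma(A_1,A_2,\dots)$-measurable for some $A_j\in\cF$. The random variable $\eta\coloneqq(Z_0,Y,(\bm1_{A_j})_j)$ takes values in the Polish space $\cE\times D^d_0\times\{0,1\}^{\mathbb N}$, and the Doob--Dynkin lemma gives $\ell_t=\ell^\circ_t(\eta)$ with $\ell^\circ$ jointly Borel.

	Let $\Omega^\circ$ be the Borel subset on which $\int_0^t\|\ell^\circ_s\|\,ds<\infty$ for all $t$. It contains the range of $\eta$. Equip it with the law of $\eta$, the filtration $\cF^\circ_t\coloneqq\{A\in\cB(\Omega^\circ):\eta^{-1}(A)\in\cF_t\}$, the process $\ell^\circ$, and the first two coordinates $Z^\circ_0$ and $Y^\circ$. Each of $Z_0$, $Y_t$, $\ell_t$, $M_t$ is its counterpart on $\Omega^\circ$ composed with $\eta$, so the facts listed above hold on $\Omega^\circ$. The laws of $(Z_t,\ell_t)$, $t\ge0$, are unchanged, and the conclusion of the theorem depends on the original space only through them.
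\end{proof}

Let $K(t,z,d\omega)$ be a regular conditional distribution of $\omega$ given $(t,Z_t(\omega))=(t,z)$ under the probability measure $e^{-t}dt\otimes\PP$. For $A\in\cF$ and $B\in\cB(\cE)$, testing against functions of $t$ gives
\begin{equation*}
	\PP(A\cap\{Z_t\in B\})=\E\bigl[K(t,Z_t,A)\bm1_B(Z_t)\bigr]\quad\text{for a.e.\ }t.
\end{equation*}
Let $A$ and $B$ run through countable generating algebras. We obtain a Borel set $\TT\subset\R_+$ with Lebesgue-null complement such that, for $t\in\TT$, we have $\E\|\ell_t\|<\infty$ and
\begin{equation}\label{eq:K}
	\int_\Omega F(\omega)\,K(t,Z_t,d\omega)=\E[F\mid Z_t]\quad\text{a.s., for $F$ nonnegative or integrable.}
\end{equation}

Define, component by component,
\begin{equation*}
	\wh\ell(t,z)\coloneqq\int_\Omega\ell_t(\omega)\,K(t,z,d\omega)\quad\text{if }\int_\Omega\|\ell_t(\omega)\|\,K(t,z,d\omega)<\infty,
\end{equation*}
and $\wh\ell(t,z)\coloneqq0$ otherwise. This is a measurable $\LL$-valued map. Put $\wh\psi(t,z)\coloneqq\Psi(\wh\ell(t,z),u)$. For $t\in\TT$ the first case applies a.s.\ at $z=Z_t$. Hence \eqref{eq:K} gives \eqref{eq:cond_exp} and, since $\Psi$ is linear in the triplet,
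\begin{equation}\label{eq:psi_hat}
	\wh\psi(t,Z_t)=\E[\psi_t\mid Z_t],\qquad\E\|\wh\ell(t,Z_t)\|\le\E\|\ell_t\|,\qquad t\in\TT.
\end{equation}

\subsection{Gluing along a grid}
A \emph{grid} is a sequence $\pi=(0=t_0<t_1<\cdots)$ tending to infinity. It is \emph{admissible} if $t_k\in\TT$ for all $k\ge1$. Given a grid, let $\PP'$ be the law on $\Omega^{\mathbb N}$ of the Markov chain $(\omega_k)_{k\ge0}$ in which $\omega_0$ has law $\PP$ and, given $\omega_0,\dots,\omega_{k-1}$,
\begin{equation*}
	\omega_k\ \text{ has law }\ K\bigl(t_k,Z_{t_k}(\omega_{k-1}),\,\cdot\,\bigr).
\end{equation*}
Let $\cG_k\coloneqq\sigma(\omega_0,\dots,\omega_{k-1})$, with $\cG_0$ trivial. The glued process follows the increments of the $k$-th copy during $[t_k,t_{k+1}]$:
\begin{equation}\label{eq:glue}
	Y'_t\coloneqq\sum_{k\ge0}\bigl(Y_{t\wedge t_{k+1}}-Y_{t\wedge t_k}\bigr)(\omega_k),\qquad Z'\coloneqq\Phi\bigl(Z_0(\omega_0),Y'\bigr).
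\end{equation}
For $t\in[t_k,t_{k+1})$, set $\psi'_t\coloneqq\psi_t(\omega_k)$ and $\cF'_t\coloneqq\cG_k\vee\omega_k^{-1}(\cF_t)$. Then $(\cF'_t)$ is a filtration, $Y'$ is c\`adl\`ag and adapted, and $Y'_{t_k}$ is $\cG_k$-measurable. With $R_k\coloneqq e^{iu\cdot(Y'_{t_k}-Y_{t_k}(\omega_k))}$ we have
\begin{equation}\label{eq:R}
	e^{iu\cdot Y'_t}=R_k\,e^{iu\cdot Y_t(\omega_k)},\qquad t\in[t_k,t_{k+1}].
\end{equation}

\begin{lemma}\label{lem:glue}
	Let the grid be admissible, and let $k\ge0$.
	\begin{enumerate}[label=(\roman*)]
		\item $\omega_k$ has law $\PP$. If $G$ is bounded and $\cG_k$-measurable, and $F\in L^1(\PP)$ satisfies $\E[F\mid Z_{t_k}]=0$, then $\E'[G\,F(\omega_k)]=0$.

		\item Almost surely, $Z'_t=Z_t(\omega_k)$ for all $t\in[t_k,t_{k+1}]$.

		\item $M'_t\coloneqq e^{iu\cdot Y'_t}-\int_0^te^{iu\cdot Y'_r}\psi'_r\,dr$ is an $(\cF'_t)$-martingale.
	\end{enumerate}
\end{lemma}

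\begin{proof}
	(i) The case $k=0$ is clear. If $\omega_{k-1}$ has law $\PP$, then \eqref{eq:K} gives
	\begin{equation}\label{eq:one_step}
		\E'[F(\omega_k)\mid\cG_k]=\E[F\mid Z_{t_k}](\omega_{k-1}),
	\end{equation}
	first for $F\ge0$ and then for integrable $F$. Both claims follow by induction.

	(ii) Taking $F=\bm1_B(Z_{t_k})$ in \eqref{eq:one_step}, with $B$ in a countable base of $\cE$, shows that $Z_{t_k}(\omega_k)=Z_{t_k}(\omega_{k-1})$ a.s.\ for $k\ge1$. Now suppose that $Z'_{t_k}=Z_{t_k}(\omega_k)$, which is true for $k=0$. By Definition~\ref{def:upd}(iii), the paths $Z'_{t_k+\cdot}$ and $Z_{t_k+\cdot}(\omega_k)$ are obtained by applying $\Phi$ to the same initial value and to two paths that agree on $[0,t_{k+1}-t_k]$. By Definition~\ref{def:upd}(ii), $Z'=Z(\omega_k)$ on $[t_k,t_{k+1}]$. In particular $Z'_{t_{k+1}}=Z_{t_{k+1}}(\omega_k)=Z_{t_{k+1}}(\omega_{k+1})$, and the induction continues.

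	(iii) It suffices to consider $t_k\le s<t\le t_{k+1}$. By \eqref{eq:R}, $M'_t-M'_s=R_k\,(M_t-M_s)(\omega_k)$, so $M'$ is adapted and integrable. For $A'\in\cG_k$ and $A\in\cF_s$, apply (i) to
	\begin{equation*}
		G=\bm1_{A'}\,e^{iu\cdot Y'_{t_k}},\qquad F=\bm1_A\,e^{-iu\cdot Y_{t_k}}(M_t-M_s).
	\end{equation*}
	This is allowed because $\E[F\mid\cF_s]=0$ and $Z_{t_k}$ is $\cF_s$-measurable. Thus $M'_t-M'_s$ integrates to zero over the sets $A'\cap\{\omega_k\in A\}$, which form a $\pi$-system generating $\cF'_s$.
\end{proof}

\subsection{Two estimates}
Let $\wh\Omega\coloneqq\cE\times D^d_0$, with its Borel $\sigma$-algebra $\wh\cF$ and coordinates $(\wh Z_0,\wh Y)$. Put $\wh Z\coloneqq\Phi(\wh Z_0,\wh Y)$ and $\wh\cF^0_s\coloneqq\sigma(\wh Z_0,\wh Y_r:r\le s)$. Call a probability measure $\Q$ on $\wh\Omega$ \emph{matching} if, for every $t\ge0$, the law of $\wh Z_t$ under $\Q$ is that of $Z_t$. For such a $\Q$, \eqref{eq:asm} and \eqref{eq:psi_hat} give
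\begin{equation}\label{eq:hat_int}
	\E^{\Q}\int_0^t\|\wh\ell(r,\wh Z_r)\|\,dr<\infty,\qquad t>0.
\end{equation}
Hence the process
\begin{equation*}
	\wh M_t\coloneqq e^{iu\cdot\wh Y_t}-\int_0^te^{iu\cdot\wh Y_r}\,\wh\psi(r,\wh Z_r)\,dr
\end{equation*}
is defined $\Q$-a.s., and $\sup_{t\le T}|\wh M_t|$ is $\Q$-integrable. Our aim is to find a matching measure under which $\wh M$ is a martingale for every $u$.

For a grid $\pi$, let $\Q_\pi$ be the law of $(Z_0(\omega_0),Y')$. If $\pi$ is admissible, then $\Q_\pi$ is matching, by Lemma~\ref{lem:glue}(i) and (ii).

\begin{lemma}\label{lem:tight}
	The family $\{\Q_\pi:\pi\text{ admissible}\}$ is tight.
\end{lemma}

\begin{proof}
	The first marginal is fixed, so it suffices to apply Proposition~\ref{prop:aldous} to the processes $Y'$. Being c\`adl\`ag, $M'$ is also a martingale for $(\cF'_{t+})$. For stopping times $\sigma\le\tau\le T$ of this filtration, optional sampling gives $\E'[e^{-iu\cdot Y'_\sigma}(M'_\tau-M'_\sigma)]=0$. Since $\psi'_r$ has the law of $\psi_r$, we get, for every $\lambda\ge0$,
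	\begin{equation}\label{eq:tight}
		\bigl|\E'e^{iu\cdot(Y'_\tau-Y'_\sigma)}-1\bigr|\le\E'\int_\sigma^\tau|\psi'_r|\,dr\le\lambda\,\E'[\tau-\sigma]+\E\int_0^T(|\psi_r|-\lambda)^+\,dr.
	\end{equation}

	(a) Take $\sigma=0$ and $\lambda=0$. The right-hand side depends on neither $\pi$ nor $\tau$, and it tends to $0$ as $u\to0$ by \eqref{eq:psi_bound} and dominated convergence. The characteristic functions of all the variables $Y'_\tau$ are thus equicontinuous at $0$, so these variables form a tight family. For $\tau=T\wedge\inf\{t:|Y'_t|>a\}$ we have $\{\sup_{t\le T}|Y'_t|>a\}\subset\{|Y'_\tau|\ge a\}$, and (a) follows.

	(b) Apply \eqref{eq:tight} along a sequence with $\tau_n-\sigma_n\le\delta_n\to0$. Let $n\to\infty$ and then $\lambda\to\infty$. The characteristic functions of the increments tend to $1$ for every $u$, so the increments tend to $0$ in probability.
\end{proof}

The second estimate measures how far $\wh M$ is from being a martingale under $\Q_\pi$. Given $u\in\R^d$ and $0\le s<t$, define on the original space
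\begin{equation*}
	V_r\coloneqq e^{iu\cdot Y_r}\bigl(\psi_r-\wh\psi(r,Z_r)\bigr)\ \text{ for }r\in(s,t],\qquad V_r\coloneqq0\ \text{ for }r\in\R\setminus(s,t].
\end{equation*}
By \eqref{eq:psi_bound}, \eqref{eq:asm} and \eqref{eq:psi_hat}, $V\in L^1(\R\times\Omega,\,dr\otimes\PP)$.

\begin{lemma}\label{lem:defect}
	If $\pi$ is admissible and $H$ is $\wh\cF^0_s$-measurable with $|H|\le1$, then
	\begin{equation}\label{eq:defect}
		\bigl|\E^{\Q_\pi}[H(\wh M_t-\wh M_s)]\bigr|\le\sum_{k\ge0}\int_{t_k}^{t_{k+1}}\E|V_r-V_{t_k}|\,dr.
	\end{equation}
\end{lemma}

\begin{proof}
	Evaluate everything at $(Z_0(\omega_0),Y')$. Then $H$ becomes an $\cF'_s$-measurable variable $H'$. By Lemma~\ref{lem:glue}(ii) and \eqref{eq:R}, $\wh M_t-\wh M_s$ becomes
	\begin{equation*}
		M'_t-M'_s+\sum_{k\ge0}\int_{t_k}^{t_{k+1}}R_k\,V_r(\omega_k)\,dr.
	\end{equation*}
	We have $\E'[H'(M'_t-M'_s)]=0$ by Lemma~\ref{lem:glue}(iii). We also have
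	\begin{equation*}
		\E'[H'R_k\,V_{t_k}(\omega_k)]=0,\qquad k\ge0.
	\end{equation*}
	Indeed, $V_{t_k}=0$ unless $s<t_k\le t$. In that case $t_k\in\TT$ and $\cF'_s\subset\cG_k$, so by \eqref{eq:psi_hat} we may apply Lemma~\ref{lem:glue}(i) to $G=H'e^{iu\cdot Y'_{t_k}}$ and $F=\psi_{t_k}-\wh\psi(t_k,Z_{t_k})$. Therefore
	\begin{equation*}
		\E^{\Q_\pi}[H(\wh M_t-\wh M_s)]=\sum_{k\ge0}\int_{t_k}^{t_{k+1}}\E'\bigl[H'R_k\,(V_r-V_{t_k})(\omega_k)\bigr]\,dr.
	\end{equation*}
	Since $|H'R_k|\le1$ and $\omega_k$ has law $\PP$, this gives \eqref{eq:defect}.
\end{proof}

\section{Proof of Theorem~\ref{thm:mp}}\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{thm:mp}]
	The map $\wh\ell$ satisfying \eqref{eq:cond_exp} was constructed in Section~\ref{sec:3}. It remains to construct $\wh\PP$.

	\medskip
	\emph{Step 1: Averaging over shifts.}\quad For $n\ge1$ and $\theta\in[0,1)$, let $\pi(n,\theta)$ be the grid with $t_k=(k-\theta)/n$ for $k\ge1$. It is admissible for a.e.\ $\theta$. The kernel $K$ is jointly measurable, and \eqref{eq:glue} is jointly measurable in $\theta$ and the chain. So $\theta\mapsto\Q_{\pi(n,\theta)}$ is a probability kernel, and we may define
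	\begin{equation*}
		\Q_n\coloneqq\int_0^1\Q_{\pi(n,\theta)}\,d\theta.
	\end{equation*}
	Each $\Q_n$ is matching. The sequence $(\Q_n)$ is tight by Lemma~\ref{lem:tight}, so it converges weakly along a subsequence to a probability measure $\wh\PP$ on $\wh\Omega$.

	Fix $r\ge0$. The last point of $(\mathbb Z-\theta)/n$ not exceeding $r$ is $r-v/n$, where $v$ is the fractional part of $nr+\theta$. If $\theta$ is uniform on $[0,1)$, so is $v$. As $V$ vanishes on $(-\infty,0]$, we have $V_{t_k}=V_{r-v/n}$ whenever $r\in[t_k,t_{k+1})$, also for $k=0$. Integrating \eqref{eq:defect} over $\theta$ therefore gives, for all $u,s,t,H$ as in Lemma~\ref{lem:defect},
	\begin{equation}\label{eq:vanish}
		\bigl|\E^{\Q_n}[H(\wh M_t-\wh M_s)]\bigr|\le\int_0^1\E\int_{\R}|V_r-V_{r-v/n}|\,dr\,dv\xrightarrow[n\to\infty]{}0.
	\end{equation}
	The convergence follows from the continuity of translations in $L^1(\R)$ and dominated convergence.

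	\medskip
	\emph{Step 2: Marginals of the limit.}\quad Let $g:\R_+\times\cE\to\mathbb C$ be bounded and continuous. Since $\Phi$ is continuous and $J_1$ convergence implies convergence at a.e.\ time,
	\begin{equation}\label{eq:cts}
		\int_s^te^{iu\cdot\wh Y_r}g(r,\wh Z_r)\,dr\quad\text{is a bounded continuous function on }\wh\Omega.
	\end{equation}
	Taking $u=0$ and $g(r,z)=f(z)$ with $f\in C_b(\cE)$, we get $\int_s^t\wh\E f(\wh Z_r)\,dr=\int_s^t\E f(Z_r)\,dr$ for all $s<t$. Both integrands are right-continuous, so they agree everywhere. Thus $\wh\PP$ is matching, which is assertion (ii).

	\medskip
	\emph{Step 3: The martingale property.}\quad The set $J$ of times at which $\wh Y$ is $\wh\PP$-a.s.\ continuous has countable complement. Fix $u\in\R^d$ and $s<t$ in $J$. Let $H=f(\wh Z_0,\wh Y_{s_1},\dots,\wh Y_{s_m})$, where $s_j\in J\cap[0,s]$ and $f$ is continuous with $|f|\le1$. For $g$ as in Step~2, the variable
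	\begin{equation*}
		N_g\coloneqq H\Bigl(e^{iu\cdot\wh Y_t}-e^{iu\cdot\wh Y_s}-\int_s^te^{iu\cdot\wh Y_r}g(r,\wh Z_r)\,dr\Bigr)
	\end{equation*}
	is bounded and $\wh\PP$-a.s.\ continuous, by \eqref{eq:cts}. So $\E^{\Q_n}N_g\to\wh\E N_g$ along the subsequence. Under every matching measure $\Q$, in particular under $\Q_n$ and $\wh\PP$,
	\begin{equation*}
		\E^{\Q}\bigl|N_g-H(\wh M_t-\wh M_s)\bigr|\le\int_s^t\E\bigl|g(r,Z_r)-\wh\psi(r,Z_r)\bigr|\,dr\eqqcolon\varepsilon(g).
	\end{equation*}
	Together with \eqref{eq:vanish}, this yields $|\wh\E[H(\wh M_t-\wh M_s)]|\le2\varepsilon(g)$. Bounded continuous functions are dense in $L^1$ of the finite Borel measure $\PP(Z_r\in dz)\,dr$ on $[s,t]\times\cE$, so $\varepsilon(g)$ can be made arbitrarily small. Hence
	\begin{equation}\label{eq:mtg}
		\wh\E[H(\wh M_t-\wh M_s)]=0.
	\end{equation}
	By right-continuity of $\wh Y$, the variables $H$ considered here generate $\wh\cF^0_s$. The monotone class theorem extends \eqref{eq:mtg} to all bounded $\wh\cF^0_s$-measurable $H$.

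	\medskip
	\emph{Step 4: Characteristics of the limit.}\quad In view of \eqref{eq:hat_int}, we may delete a $\wh\PP$-null set from $\wh\Omega$ so that $\int_0^t\|\wh\ell(r,\wh Z_r)\|\,dr<\infty$ everywhere, for all $t$. Put $\wh\cF_s\coloneqq\bigcap_{r>s}\wh\cF^0_r$. Given arbitrary $s<t$ and a bounded $\wh\cF_s$-measurable $H$, apply \eqref{eq:mtg} at times in $J$ decreasing strictly to $s$ and $t$. Dominated convergence shows that $\wh M$ is an $(\wh\cF_t)$-martingale, for every $u$.

	The process $\wh\ell(r,\wh Z_{r-})$, with $\wh Z_{0-}\coloneqq\wh Z_0$, is predictable, and on each path it differs from $\wh\ell(r,\wh Z_r)$ at no more than countably many times. Proposition~\ref{prop:char} now gives assertion (i).
\end{proof}

\begin{remark}
	Apart from measurability, the continuity of $\Phi$ was used only in \eqref{eq:cts}. So the theorem holds for every Borel updating function such that $(e_n,x_n)\to(e,x)$ implies $\Phi(e_n,x_n)(r)\to\Phi(e,x)(r)$ for a.e.\ $r$.
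\end{remark}

\begin{remark}
	A central difficulty in \cite{LL2} is to find a Polish path space for the jump compensator that is stable under taking increments, and to recover the compensator from it in a way that does not depend on the probability measure. That question does not arise here. The only objects that pass to the limit are the laws of $(Z_0(\omega_0),Y')$, and the original characteristics enter only through the right-hand sides of \eqref{eq:tight} and \eqref{eq:defect}, which are computed under $\PP$. For the same reason, we need neither a convergence determining class for L\'evy measures nor a continuous truncation function.
\end{remark}

\end{document}
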